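\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Red}{\mathbf{RedLGpd}}
\newcommand{\cE}{\mathcal E}
\title{Which reduced smooth stacks are quotients?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
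\maketitle

\begin{abstract}
\noindent A reduced smooth stack is a Lie groupoid considered up to Morita equivalence and up to ineffective isotropy. Trentinaglia, who introduced the notion, asked for an explicit characterization of the proper Lie groupoids whose reduced stack comes from an action of a compact Lie group. We prove that this property is algorithmically undecidable. This holds already for groupoids with compact four-dimensional orbit space which are assembled from a fixed finite list of local models. The proof rests on a complete solution of the problem for groupoids whose effective slice representations are adjoint representations. Such a groupoid has the reduced stack of a compact group action exactly when the walls of the universal cover of its orbit space can be labelled, equivariantly and with the prescribed Cartan integers, by the roots of a finite root system.
\end{abstract}

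\tableofcontents

\section*{Introduction}

An effective orbifold is the quotient of its frame bundle by an orthogonal group. Pardon \cite{Pa} proved that every orbifold of bounded dimension and bounded isotropy, effective or not, is the quotient of a manifold by a compact Lie group; see \cite{BL} for a short proof. For proper Lie groupoids with isotropy of positive dimension the corresponding statement is false. A circle gerbe over $S^3$ may fail to be such a quotient \cite{Pa}, and the monodromy of the isotropy groups gives another obstruction \cite{JM,Mr}. In these examples, however, the trouble is caused by arrows which act trivially in the directions transversal to the orbits.

Trentinaglia \cite{Tr} constructed a category $\Red$ in which such ineffective arrows are disregarded. Let us call a proper Lie groupoid \emph{presentable} if it is isomorphic in $\Red$ to the translation groupoid of a smooth action of a compact Lie group. In the introduction to \cite{Tr}, an explicit characterization of the presentable groupoids is put forward as the primary goal of the presentation theory of proper stacks. Positive results are known for regular groupoids \cite{Tr1} and for groupoids whose orbits have codimension at most two \cite{Tr2}. Pardon \cite{Pa} has suggested that the analogous question up to Morita equivalence should be purely cohomological, and one might expect the reduced question to be the easier of the two.

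Our main result (Theorem~\ref{thm:main}) says the opposite: \emph{there is no algorithm which decides whether a proper Lie groupoid is presentable.} To each word $w$ in the generators of a certain finitely presented group we attach an explicit proper Lie groupoid $\Gamma_w$, whose orbit space is a compact four-manifold with corners. The $\Gamma_w$ all have the same isotropy groups and slice representations. They differ only in the route of one tunnel drilled through the orbit space. We show that $\Gamma_w$ is presentable precisely when $w$ survives in some finite quotient of the group, and the latter property is undecidable by a theorem of Slobodskoi. Thus no effectively checkable condition, cohomological or otherwise, characterizes presentability. Moreover the dimension of the compact group, when one exists, obeys no computable bound. The conclusion does not depend on the details of the definition of $\Red$, which is described in \cite{Tr} as a first working model. It holds for every coarser notion of equivalence which still remembers the orbit space and the effective slice representations.

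The proof depends on a positive result of independent interest. We say that a proper groupoid is of \emph{adjoint type} if each of its effective slice representations is, up to a trivial summand, the adjoint representation of a compact connected group. Proper symplectic and quasi-symplectic groupoids with connected isotropy groups are examples. The orbit space of such a groupoid is a manifold with corners, and there are Cartan integers attached to the walls which meet at a corner. Assuming the orbit space compact and connected, we prove (Theorem~\ref{thm:criterion}) that \emph{a groupoid of adjoint type is presentable if, and only if, these Cartan integers are induced by an equivariant map from the oriented walls of the universal cover into a finite root system.} The only requirement on walls which do not meet is that their roots fit into one Euclidean root system. Positivity of the inner product can nevertheless force distant walls to carry the same root, and this is what allows us to encode group theory.

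Several of our tools have a history. Building a space from a chamber and a system of groups is classical \cite{Da}. The closest earlier work is that of Grove and Ziller \cite{GZ}, who reconstruct a polar action from its chamber and isotropy groups and perform surgery on such data. There the ambient group is given. Here it is the unknown, and the isotropy groups are known only modulo their ineffective parts. Local systems of roots appear in Knop's classification of multiplicity free manifolds \cite{Kn}, and orbifold structures on the orbit spaces of proper symplectic groupoids are studied in \cite{CFM}. Finiteness of monodromy as a necessary condition goes back to \cite{JM}. On the group-theoretic side we use Mihailova's fibre product \cite{Mi}, and Slobodskoi's theorem \cite{Sl} in the form given to it by Bridson and Wilton \cite{BW}.

The first two sections prepare the ground. In Section~\ref{sec:1} we attach a \emph{Cartan orbifold} to a groupoid of adjoint type, and check that isomorphisms in $\Red$ preserve its topological data. In Section~\ref{sec:2} we prove that the Cartan orbifold determines the reduced stack. Non-proper groupoids are needed here as intermediaries. Section~\ref{sec:3} contains the presentation criterion, and Section~\ref{sec:4} the undecidability theorem. A lemma on root systems with several root lengths is proved in Appendix~\ref{sec:A}. We do not know whether presentability is decidable when the orbit space has dimension two or three.

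\subsection*{Conventions and background}

Lie groupoids are Hausdorff, second countable and of constant dimension. For a base point $x$ we write $\nu_x$ for the normal space to the orbit. An arrow from $x$ to $y$ induces a linear isomorphism $\nu_x\to\nu_y$, its \emph{effect}. The \emph{effective model} at $x$ is the space $\nu_x$ together with the group of effects of the isotropy arrows. A homomorphism $\phi$ induces linear maps $\nu_x\phi:\nu_x\to\nu_{\phi x}$ which intertwine effects.

As in \cite{Tr}, $\cE$ denotes the class of homomorphisms which are full as functors, and whose base map is transversal to the orbits and meets all of them. It contains the weak equivalences, and its members become invertible in $\Red$. We need three facts from \cite[\S\S3, 4 and Appendix A]{Tr}.
\begin{enumerate}\itemsep=0pt
\item[(T1)] Every morphism of $\Red$ has the form $\psi\circ\phi^{-1}$, where $\psi$ and $\phi$ are homomorphisms and $\phi\in\cE$.
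\item[(T2)] A homomorphism which defines an isomorphism in $\Red$ induces a homeomorphism of orbit spaces and isomorphisms of effective models.
\item[(T3)] The quotient of a Lie groupoid by a closed, normal, smooth subbundle of isotropy groups of constant dimension is a Lie groupoid, and the projection belongs to $\cE$.
\end{enumerate}
Two Lie groupoids are \emph{linked} if they are joined by a finite zigzag of members of $\cE$. They are \emph{pointwise equivalent} if some homeomorphism of their orbit spaces matches points with isomorphic effective models. Thus
\[
\text{Morita equivalent}\ \Rightarrow\ \text{linked}\ \Rightarrow\ \text{isomorphic in }\Red\ \Rightarrow\ \text{pointwise equivalent}.
\]
A \emph{compact action} is a translation groupoid $G\ltimes Y$, where $G$ is a compact Lie group, not necessarily connected.

\section{Groupoids of adjoint type}\label{sec:1}

In this section we describe the local structure of our groupoids and extract from it the invariant on which everything else depends.

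Let $D$ be a Cartan matrix of finite type, possibly decomposable or empty. We use the same letter for its index set, and our convention is $D_{ab}=\alpha_a(\alpha_b^\vee)$. Let $K_D$ be the corresponding simply connected compact group. We fix a pinning, that is, the homomorphisms $\varphi_a:\SU(2)\to K_D$ given by a set of Chevalley generators. Write $T_D$, $W_D$ and $C_D\subset\ft_D$ for the maximal torus, the Weyl group and the closed Weyl chamber. For each function $\epsilon:D\to\{\pm1\}$ which is constant on the indecomposable blocks of $D$, there is an automorphism $\theta_\epsilon$ of $K_D$ with
\[
\theta_\epsilon\varphi_a(g)=\varphi_a(g)\ \text{ if }\epsilon_a=1,\qquad
\theta_\epsilon\varphi_a(g)=\varphi_a(\bar g)\ \text{ if }\epsilon_a=-1 .
\]

\begin{defn}
A Lie groupoid is of \emph{adjoint type} if it is proper, its orbit space is compact and connected, and each of its effective models is isomorphic to $\Ad K_D$ acting on $\fk_D\oplus\R^m$, for some $D$ and $m$. The action on $\R^m$ is trivial.
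\end{defn}

By the linearization theorem \cite{Zu,CS}, such a groupoid is Morita equivalent, near any orbit, to a \emph{chart} $H\ltimes S$. Here $H$ is a compact Lie group with a surjection onto $\Ad K_D$, and $S$ is an open ball about the origin of $\fk_D\oplus\R^m$. The orbit space of the chart is the \emph{chamber} $S\cap(C_D\times\R^m)$.

Let $N$ be the kernel of $H\to\Ad K_D$. Its Lie algebra has a unique complementary ideal, which integrates to a homomorphism $K_D\to H$. The image commutes with $N$, and together they generate $H$. The stabilizer of the interior points of the chamber is $P=T_DN$. It comes with simple roots $\alpha_a:P\to\U(1)$ and with central simple coroots $\alpha_a^\vee:\U(1)\to P$, and we have
\begin{equation}\label{eq:H}
H=(K_D\rtimes P)/T_D .
\end{equation}
In this formula $p\in P$ acts on $K_D$ as the element of the adjoint torus with coordinates $\alpha_a(p)$, and $T_D=\U(1)^D$ is embedded antidiagonally by means of the $\alpha_a^\vee$.

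A chart can be \emph{recentred} at any point $s$ of the chamber. One replaces $H$ by the stabilizer of $s$, and $S$ by a small ball about $s$ in the sum of $\R^m$ and the centralizer of $s$ in $\fk_D$. The new matrix is the principal submatrix of $D$ given by the walls through $s$. The group $P$ and the relevant $\varphi_a$ do not change.

The points of $S$ which lie over the interior of the wall $a$ form a submanifold of codimension three. At a point of the chamber its normal space is $\varphi_a(\su(2))$. Fixing an orientation of $\su(2)$, we obtain an invariant \emph{standard co-orientation} of this submanifold.

\begin{lem}\label{lem:normal}
Consider a Morita equivalence between neighbourhoods of the origins of two charts $H\ltimes S$ and $H'\ltimes S'$ which matches the origins. Near the origin, it is isomorphic to the one given by an isomorphism $\theta:H\to H'$ and a $\theta$-equivariant diffeomorphism $f$ with the following properties.
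\begin{enumerate}\itemsep=0pt
\item[\upshape(a)] $\theta(P)=P'$, and $f$ maps $\ft_D\oplus\R^m$ to $\ft_{D'}\oplus\R^{m'}$ and chamber to chamber.
\item[\upshape(b)] The resulting bijection between walls identifies $D$ with $D'$.
\item[\upshape(c)] $\theta$ induces $\theta_\epsilon$ on $K_D$, where $\epsilon_a=1$ if $f$ preserves the standard co-orientation of the wall $a$, and $\epsilon_a=-1$ if not. In particular $\epsilon$ is constant on blocks.
\end{enumerate}
The restriction of $f$ to the chamber is unique, and $\theta|P$ is unique up to inner automorphisms of $P'$.
\end{lem}

\begin{proof}
The bibundle of the equivalence is an $H$-equivariant principal $H'$-bundle over a ball. Radial parallel transport for an invariant connection trivializes it equivariantly. This yields $\theta$ and $f$. Morita equivalences induce isomorphisms of isotropy groups and of normal spaces, so $\theta$ and $df(0)$ are invertible. Hence $\theta(N)=N'$, and $\theta$ induces an isomorphism $K_D\to K_{D'}$.

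We are free to compose $(\theta,f)$ with the action of an element of $K_{D'}$. We may thus assume that $\theta(P)=P'$. Then $f$ matches the fixed sets of $P$ and $P'$, equivariantly for the Weyl groups. A further Weyl group element gives (a).

Let $a\mapsto a'$ be the bijection between walls. Comparing stabilizers along the walls, we see that $\theta\varphi_a=\varphi_{a'}\iota_a$ for an automorphism $\iota_a$ of $\SU(2)$ which preserves the diagonal torus. Say that it acts there by the power $\epsilon_a=\pm1$. Then $D_{ab}=\epsilon_a\epsilon_bD'_{a'b'}$. Off-diagonal entries are non-positive, so (b) holds and $\epsilon$ is constant on blocks. Conjugation by an element of $T_{D'}$ turns each $\iota_a$ into the identity or into complex conjugation.

On the normal space of the wall $a$, the derivative of $f$ is equivariant. Therefore it equals $c\cdot d\iota_a$ for a real number $c\ne0$. Since chamber goes to chamber, $c\,\epsilon_a>0$. Automorphisms of $\su(2)$ have determinant one, and the dimension is odd. So $f$ preserves the co-orientation exactly when $\epsilon_a=1$.

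Finally, $f$ restricted to the chamber is the map of orbit spaces, and $\theta|P$ is the map of isotropy groups at its interior points.
\end{proof}

An orbifold $Q$ with charts $(\ft_D\oplus\R^m)/W_D$ is, topologically, a manifold with corners. A \emph{wall at} $q$ is the germ of a boundary hypersurface through $q$. The walls at all points form the \emph{wall space} of $Q$. Its connected components are the \emph{faces}.

\begin{defn}
A \emph{Cartan orbifold} is a compact connected orbifold $Q$ of this kind, equipped with:
\begin{enumerate}\itemsep=0pt
\item[(i)] a double cover of the wall space, whose points are called \emph{oriented walls} and whose involution is written $a\mapsto-a$;
\item[(ii)] a locally constant integer $n(a,b)$, defined for oriented walls at the same point and odd in each variable.
\end{enumerate}
We require that the walls at any point $q$ have an orientation, called \emph{coherent}, for which $n$ is the matrix $D$ of an orbifold chart centred at $q$.
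\end{defn}

Two coherent orientations differ by a sign function $\epsilon$ which is constant on blocks. By Lemma~\ref{lem:normal}, the orbit space of a groupoid $\Gamma$ of adjoint type is a Cartan orbifold $Q(\Gamma)$. Its oriented walls are the co-oriented walls, and $n=D$ for the standard co-orientations in any chart.

\begin{prop}\label{prop:invariance}
Let $\Gamma$ be of adjoint type and let $\Delta$ be a proper Lie groupoid.
\begin{enumerate}\itemsep=0pt
\item[\upshape(a)] If they are pointwise equivalent, then $\Delta$ is of adjoint type, and the homeomorphism $Q(\Gamma)\to Q(\Delta)$ preserves walls and the products $n(a,b)n(b,a)$.
\item[\upshape(b)] If they are isomorphic in $\Red$, then the homeomorphism lifts to oriented walls so as to preserve $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The number of walls at a point is the rank of the group in the effective model. Where exactly two walls meet, this group determines $n(a,b)n(b,a)$. This gives (a).

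For (b), use (T1) to write the isomorphism as $\psi\circ\phi^{-1}$, with $\phi:\Gamma'\to\Gamma$ and $\psi:\Gamma'\to\Delta$. Fact (T2) applies to both. Let $x$ be a base point of $\Gamma'$ which lies over exactly one wall. An orientation of that wall is an orientation of the non-trivial summand of the effective model. So $\nu_x\psi\circ(\nu_x\phi)^{-1}$ matches the orientations on the two sides. Since homomorphisms intertwine effects, the matching depends only on the orbit of $x$.

Now let $x$ be arbitrary, and let $Z$ be a small submanifold through $x$ complementary to the orbit. The maps $\phi|Z$ and $\psi|Z$ lift to charts centred at $\phi x$ and $\psi x$. By (T2) the lifts are local diffeomorphisms. Comparing them, we get a germ of diffeomorphism $f$ between the two balls which maps orbits onto orbits, and $df(0)$ is an isomorphism of effective models. Near $x$ our matching is the one induced by $f$, so it is continuous. The maps $v\mapsto f(tv)/t$ deform $f$ into $df(0)$ while preserving the submanifolds over the walls. Hence the matching is also induced by $df(0)$. By Lemma~\ref{lem:normal}, applied to charts with $N=1$, it preserves $n$.
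\end{proof}

\section{The reduced stack of a Cartan orbifold}\label{sec:2}

Our aim in this section is to prove that groupoids of adjoint type with the same Cartan orbifold are linked. We first build model groupoids. We then link an arbitrary groupoid to a model, and finally any two models to each other.

Let $Q$ be a Cartan orbifold. A \emph{chart of} $Q$ is an orbifold chart $U$, given by a ball in $\ft_D\oplus\R^m$, together with a coherent orientation. If $S$ is the corresponding ball in $\fk_D\oplus\R^m$, then $U=S/K_D$. We shall use Michor's theorem \cite{Mic}: restriction identifies the smooth, horizontal, $K_D$-invariant forms on $\fk_D\oplus\R^m$ with the smooth $W_D$-invariant forms on $\ft_D\oplus\R^m$. In degree zero it says that smooth functions on the orbifold pull back to smooth functions on $S$.

\begin{lem}\label{lem:extend}
Take two charts of $Q$ with the same centre, whose orientations differ by $\epsilon$. The transition map between their chambers extends uniquely to a germ of $\theta_\epsilon$-equivariant diffeomorphism $f:S\to S'$.
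\end{lem}

\begin{proof}
Uniqueness holds because every orbit meets the chamber. The transition map is the restriction of a germ of $W_D$-equivariant diffeomorphism of $\ft_D\oplus\R^m$. Regard this germ as an invariant vector field, and so as an invariant $1$-form. Michor's theorem extends it to a $K_D$-equivariant map $f_0$. This is indeed an extension, since an equivariant map preserves the fixed set $\ft_D\oplus\R^m$ of $T_D$. The inverse extends in the same way, so $f_0$ is a diffeomorphism. Now compose $f_0$ with the linear map which equals $-d\theta_\epsilon$ on the simple factors where $\epsilon=-1$, and is the identity on the remaining summands. That map is $\theta_\epsilon$-equivariant and fixes $\ft_D\oplus\R^m$ pointwise.
\end{proof}

In what follows, a bundle or a bundle map over $Q$ is called smooth when it is smooth after pullback to the manifolds $S$. Bundles of groups are Hausdorff and second countable, but need not be locally trivial.

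\begin{defn}
A \emph{root bundle} is a smooth bundle $P\to Q$ of abelian Lie groups together with the following data. For each oriented wall $a$ at a point $q$ there are given germs at $q$ of smooth homomorphisms $\alpha_a^\vee:\U(1)\to P$ and $\alpha_a:P\to\U(1)$. They induce the germs given at nearby points of the same wall, they are inverted when $a$ is replaced by $-a$, and they satisfy $\alpha_a\alpha_b^\vee(z)=z^{n(a,b)}$. A \emph{root datum} is a root bundle which is a locally constant bundle of tori.
\end{defn}

\begin{con}\label{con:model}
We associate a Lie groupoid $X(P)$ with a root bundle $P$. Cover $Q$ by finitely many charts $U_i=S_i/K_{D_i}$, so small that $\alpha_a$ and $\alpha_a^\vee$ are defined on all of $U_i$ for $a\in D_i$. Formula \eqref{eq:H} defines a bundle of Lie groups $H_i$ over $U_i$. It acts on $S_i\to U_i$, and we get a Lie groupoid $H_i\ltimes S_i$.

Let $s_i(q)$ be the point of the chamber over $q\in U_i$. Its stabilizer in $H_{i,q}$ is given by \eqref{eq:H}, applied to $P_q$ and to the walls at $q$. For two indices $i,j$ we identify these stabilizers by the isomorphism $\theta$ which is $\theta_\epsilon$ on the first factor and the identity on $P_q$. The identifications are transitive, so we obtain a single group $G_q$.

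The base of $X(P)$ is $\coprod S_i$. The arrows from $S_j$ to $S_i$ lying over $q$ are the classes
\[
[g,h]\in H_{i,q}\times_{G_q}H_{j,q},\qquad [g,h]:h^{-1}s_j(q)\longrightarrow g\,s_i(q).
\]
For a composable pair we have $hg'\in G_q$, and we put $[g,h][g',h']=[g(hg'),h']$.

For the smooth structure, recentre both charts at a point of $U_i\cap U_j$. The recentred groupoids are identified by $(\theta,f)$, with $f$ from Lemma~\ref{lem:extend}. Near the point, this gives a Morita equivalence between $H_j\ltimes S_j$ and $H_i\ltimes S_i$, and its bibundle is the set of arrows just described. By the uniqueness in Lemma~\ref{lem:extend}, the pairs $(\theta,f)$ are compatible with further recentring and satisfy the cocycle condition. Hence the local smooth structures agree, and the structure maps are smooth. The arrow space is Hausdorff, since $Q$ is Hausdorff and so is the part over any small open subset of $Q$. To make the dimension constant, pull back along projections $S_i\times\R^{k_i}\to S_i$. We suppress these factors from the notation.
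\end{con}

Up to Morita equivalence $X(P)$ does not depend on the cover, as one sees by taking the union of two covers. If $P$ is locally constant with compact fibres, then $X(P)$ is of adjoint type and $Q(X(P))=Q$. A surjection $P'\to P$ which respects roots and coroots induces a homomorphism $X(P')\to X(P)$. It is the identity on the base and is surjective on arrows, so it belongs to $\cE$.

The next lemma shows that, up to linking, the cocycle condition on triple overlaps can be ignored.

\begin{lem}\label{lem:glue}
Let $\Gamma_1$ and $\Gamma_2$ be Lie groupoids with the same compact Hausdorff orbit space, covered by finitely many open sets $U_i$. Let $F_i:\Gamma_1|U_i\to\Gamma_2|U_i$ be Morita equivalences which induce the identity on $U_i$. Suppose that every point of $U_i\cap U_j$ has a neighbourhood over which $F_i$ and $F_j$ are isomorphic. Then $\Gamma_1$ and $\Gamma_2$ are linked.
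\end{lem}

\begin{proof}
Choose an open cover $\{V_i\}$ with $\overline{V_i}\subset U_i$. Each point of $V_i$ has a neighbourhood $O\subset V_i$ with this property: if $O$ meets $V_j$, then $O\subset U_j$ and $F_i\cong F_j$ over $O$. Passing to a finite cover by such neighbourhoods, we may assume that there are isomorphisms of bibundles $\tau_{ij}:F_j\to F_i$ over all of $U_i\cap U_j$, with $\tau_{ji}=\tau_{ij}^{-1}$.

Cover the base of $\Gamma_1$ by countably many open sets $B_\kappa$, each carrying a section $\sigma_\kappa$ of some bibundle $F_{i(\kappa)}$. Define a groupoid $\Gamma'$ over $\coprod B_\kappa$ as follows. An arrow from $x\in B_\lambda$ to $y\in B_\kappa$ is a pair $(g,p)$. Here $g\in\Gamma_1(x,y)$, and $p=(i_0,\dots,i_k)$ is a reduced edge path in the complete graph on the indices. We require that $i_0=i(\kappa)$, that $i_k=i(\lambda)$, and that the orbit of $x$ lie in $U_{i_0}\cap\dots\cap U_{i_k}$. Paths are composed by concatenation and reduction. The arrow space is a countable disjoint union of open subsets of $\Gamma_1$, so $\Gamma'$ is a Lie groupoid. The projection $(g,p)\mapsto g$ belongs to $\cE$.

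Define $\psi:\Gamma'\to\Gamma_2$ by the equation
\[
\tau_{i_0i_1}\cdots\tau_{i_{k-1}i_k}\bigl(g\cdot\sigma_\lambda(x)\bigr)=\sigma_\kappa(y)\cdot\psi(g,p).
\]
This is a smooth homomorphism, because the $\tau_{ij}$ commute with both actions. The $F_i$ are Morita equivalences, so the base map of $\psi$ is transversal and meets every orbit, and $g\mapsto\psi(g,p)$ is a bijection $\Gamma_1(x,y)\to\Gamma_2(\psi x,\psi y)$ for each admissible $p$. An admissible $p$ exists whenever $x$ and $y$ lie over the same orbit. Thus $\psi\in\cE$.
\end{proof}

\begin{prop}\label{prop:model}
Every groupoid $\Gamma$ of adjoint type is linked to $X(T)$ for some root datum $T$ on $Q(\Gamma)$.
\end{prop}

\begin{proof}
In a chart, the ineffective isotropy group at a point $s$ is generated by $N$ and by the centre of the stabilizer of $s$ in $K_D$. The closure of its commutator subgroup is therefore $\overline{[N,N]}$, independently of $s$. These subgroups form a subbundle as in (T3). Dividing by it does not change $Q(\Gamma)$. So we may assume that $N$, and hence $P$, is abelian in every chart.

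The isomorphisms $\theta|P$ of Lemma~\ref{lem:normal} are now unique. They glue the groups $P$ into a locally constant bundle, which is a root bundle by part (c) of that lemma. By \eqref{eq:H}, the groupoids $\Gamma$ and $X(P)$ have the same charts. By Lemma~\ref{lem:normal}, the transitions of $\Gamma$ are locally isomorphic to the pairs $(\theta,f)$ used in Construction~\ref{con:model}. Lemma~\ref{lem:glue} now links $\Gamma$ to $X(P)$.

Let $T$ be the bundle of identity components of $P$. In the chart $U_i$ we have $P=T_{D_i}N_i$, so $\pi_0(P)$ is generated by finitely many elements of $N_i$, say $k_i$ of them. Choose an open cover $\{V_i\}$ with $\overline{V_i}\subset U_i$. Let $A_i$ be the constant bundle $\Z^{k_i}$ over $V_i$, extended by zero. It is an open subset of $Q\times\Z^{k_i}$. Put $A=\bigoplus A_i$, and make $T\times A$ into a root bundle by letting the roots vanish on $A$.

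This root bundle projects onto $T$. It also maps onto $P$, by sending the basis of $A_i$ to the chosen elements. The second map respects roots as well: at a point of $U_i$ the roots kill $N_i$, and near any other point $A_i$ is zero. Hence $X(T)$ and $X(P)$ are linked through $X(T\times A)$.
\end{proof}

Two root data on $Q$ may have different ranks, different monodromy, and different pairings between the roots and coroots of walls which do not meet. We compare them through a bundle in which the coroot circle of each wall opens up into a line at a short distance from the wall.

\begin{prop}\label{prop:compare}
For any two root data $T_1,T_2$ on $Q$, the groupoids $X(T_1)$ and $X(T_2)$ are linked.
\end{prop}

\begin{proof}
Write $T_i=V_i/L_i$, where $V_i$ is a flat vector bundle. We regard coroots as vectors $\alpha_{i,a}^\vee\in L_i$ and roots as linear forms $\alpha_{i,a}$.

We begin by thickening the walls. Triangulate $Q$ compatibly with its strata, so finely that each closed star lies in a chart, and subdivide barycentrically. Each closed simplex $\sigma$ then has a vertex which lies on all the walls meeting $\sigma$. Call these the \emph{near walls} at the interior points of $\sigma$. The near walls of a face of $\sigma$ are among those of $\sigma$. Hence the near walls form a Hausdorff space $\mathcal U$, with a local homeomorphism $\mathcal U\to Q$, and $\mathcal U$ contains the wall space as a compact subset. Orientations, roots and coroots extend to $\mathcal U$ by parallel transport. For the near walls at any one point, the matrix $\alpha_{i,a}(\alpha_{i,b}^\vee)$ is invertible and is the same for $i=1,2$. Choose a smooth function $\omega:\mathcal U\to[0,1]$ with compact support which equals $1$ near the wall space.

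There is a smooth bundle map $u:V_1\to V_2$ such that
\[
u(\alpha_{1,a}^\vee)=\alpha_{2,a}^\vee,\qquad \alpha_{2,a}\circ u=\alpha_{1,a}\qquad\text{for all }a\in\operatorname{supp}\omega .
\]
Indeed, given $q$, let $I$ be the set of points of $\operatorname{supp}\omega$ over $q$. By compactness, all points of $\operatorname{supp}\omega$ over a small neighbourhood of $q$ are continuations of elements of $I$. On that neighbourhood, prescribe $u$ on the coroots of $I$ and let it vanish on the common kernel of the roots of $I$. The conditions are affine, so a partition of unity gives a global $u$. In the same way we get $u':V_2\to V_1$.

Put $V=V_1\oplus V_2\oplus V_1$, and define surjections $f_i:V\to V_i$ by
\[
f_1(x,y,z)=x+u'y,\qquad f_2(x,y,z)=ux+y .
\]
For each oriented near wall $a$ with $\omega(a)>0$ set
\[
\beta_a^\vee=\bigl(\alpha_{1,a}^\vee,\ 0,\ \omega(a)^{-1}\alpha_{1,a}^\vee\bigr),\qquad
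\beta_a=\alpha_{1,a}\circ f_1=\alpha_{2,a}\circ f_2 .
\]
Then $f_i(\beta_a^\vee)=\alpha_{i,a}^\vee$. Let $L\subset V$ be the family of subgroups generated by the $\beta_a^\vee$.

Consider a sequence of vectors $\sum k_a\beta_a^\vee$ in $L$ which converges in $V$ to a vector over $q$. Eventually only continuations of elements of $I$ occur. The corresponding coroots are linearly independent, so the first coordinate shows that the integers $k_a$ are eventually constant. The third coordinate then shows that $k_a=0$ unless $\omega(a)>0$ over $q$. Thus the sequence eventually lies on one smooth section of $L$ defined near $q$.

It follows that $L$ is closed in $V$ and is locally the graph of a smooth section. So $P=V/L$ is a Hausdorff bundle of abelian Lie groups. It is a root bundle, with roots $\beta_a$ and coroots $\beta_a^\vee$. The maps $f_i$ induce surjections of root bundles $P\to T_i$, and so $X(P)\to X(T_i)$ belongs to $\cE$ for $i=1,2$.
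\end{proof}

Combining the last two propositions, we obtain:

\begin{thm}\label{thm:rigid}
Groupoids of adjoint type with isomorphic Cartan orbifolds are linked. A Cartan orbifold arises from such a groupoid if, and only if, it carries a root datum. \qed
\end{thm}

\section{A criterion for presentability}\label{sec:3}

We can now say which groupoids of adjoint type are presentable. Let $Q$ be a Cartan orbifold, let $\pi$ be the fundamental group of its underlying topological space, and let $\widetilde Q$ be the universal cover of that space. Root systems are finite and crystallographic and span their ambient Euclidean space. They may be reducible or non-reduced.

\begin{defn}
A \emph{realization} of $Q$ consists of a root system $\Phi$, an action of $\pi$ on $\Phi$ by linear isometries, and a locally constant equivariant map $a\mapsto r_a$ from the oriented walls of $\widetilde Q$ to $\Phi$. We require $r_{-a}=-r_a$ and, for oriented walls at the same point,
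\[
2(r_a,r_b)/(r_b,r_b)=n(a,b).
\]
\end{defn}

\begin{lem}\label{lem:necessary}
If a compact action $G\ltimes Y$ is of adjoint type, then its Cartan orbifold has a realization with $\operatorname{rank}\Phi\le\operatorname{rank}G$.
\end{lem}

\begin{proof}
Use charts given by slices, so that $P\subset H\subset G$. In each chart let $V$ be the Lie algebra of the centre of $P$, and let $L\subset V$ be its lattice of cocharacters. Inner automorphisms of $P$ act trivially on $V$. By Lemma~\ref{lem:normal}, the pairs $(V,L)$ therefore form a local system on the orbit space. To each oriented wall belong a coroot $\alpha_a^\vee\in L$ and a root $\alpha_a\in L^*$, and $\alpha_a(\alpha_b^\vee)=n(a,b)$.

Fix a $G$-invariant inner product on $\fg$. The transition maps of $V$ are conjugations in $G$, so the induced inner product on $V$ is parallel. The Weyl element of $\varphi_a(\SU(2))$ normalizes $P$ and acts on $V$ by $v\mapsto v-\alpha_a(v)\alpha_a^\vee$. This reflection is therefore orthogonal.

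Trivialize the local system over $\widetilde Q$. The monodromy and the reflections all belong to the finite group of isometries of $L$. Let $\Phi\subset L^*$ be the union of the orbits of the $\alpha_a$ under the group generated by the reflections. There are finitely many $\pi$-orbits of faces, so $\Phi$ is finite. It is invariant under $\pi$ and under the reflections in its own elements, and the corresponding coroots lie in $L$. So $\Phi$ is a root system in its span, and $r_a=\alpha_a$ is a realization. The bound on the rank holds because $V$ is an abelian subalgebra of $\fg$.
\end{proof}

\begin{thm}\label{thm:criterion}
For a groupoid $\Gamma$ of adjoint type the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[\upshape(a)] $\Gamma$ is linked to a compact action.
\item[\upshape(b)] $\Gamma$ is presentable.
\item[\upshape(c)] $Q(\Gamma)$ has a realization.
\end{enumerate}
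\end{thm}

\begin{proof}
Clearly (a) implies (b). Realizations do not involve the smooth structure, so (b) implies (c) by Proposition~\ref{prop:invariance}(b) and Lemma~\ref{lem:necessary}.

Suppose given a realization of $Q=Q(\Gamma)$ in $\Phi\subset V^*$. Lemma~\ref{lem:ambient} in the appendix provides a compact group $G$, a homomorphism $e:V\to G$ whose kernel is a lattice $L_0$, and homomorphisms $\varphi_\alpha:\SU(2)\to G$ for $\alpha\in\Phi$. The group $\pi$ acts on $V$ through a finite quotient. So $L=\bigcap_{\gamma\in\pi}\gamma L_0$ is a $\pi$-invariant lattice. It contains the coroots, and the roots are integral on it. The torus $T=V/L$, with its $\pi$-action and with $\alpha_a=r_a$ and $\alpha_a^\vee=r_a^\vee$, defines a root datum on $Q$. By Theorem~\ref{thm:rigid}, it suffices to show that $X(T)$ is Morita equivalent to a compact action.

Let $Q'\to Q$ be the finite cover belonging to the kernel of the action of $\pi$ on $V$. Perform Construction~\ref{con:model} over $Q'$ with the lifted charts, and call the result $X'$. Over $Q'$ the torus is constant, and each oriented wall $a$ has a well-defined root $r_a$. In each chart, Lemma~\ref{lem:ambient}(ii) gives a homomorphism $K_{D_i}\to G$ which carries $\varphi_a$ to $\varphi_{r_a}$. By part (i) of that lemma and \eqref{eq:H}, it combines with $e:T\to G$ into a homomorphism $\rho_i:H_i\to G$. The relation $\varphi_{-\alpha}(g)=\varphi_\alpha(\bar g)$ shows that $\rho_i$ and $\rho_j$ agree on $G_q$. Hence
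\[
[g,h]\longmapsto\rho_i(g)\rho_j(h)
\]
is a smooth homomorphism $X'\to G$. On each connected group $G_q$, its kernel meets the maximal torus $T$ in the finite group $L_0/L$. So the kernel is finite, hence central, and it equals $L_0/L$.

Compose with a faithful unitary representation of $G$, and take the direct sum over the sheets of $Q'\to Q$. We get a unitary representation of $X(T)$, of rank $k$ say. Its kernel on each isotropy group is $\bigcap_\gamma\gamma L_0/L=1$. The proper groupoid $X(T)$ therefore acts freely and properly on the bundle of unitary frames. The quotient is a $\U(k)$-manifold $Y$, and the frame bundle is a Morita equivalence between $X(T)$ and $\U(k)\ltimes Y$; compare \cite{Mr}.
\end{proof}

\begin{exm}
Let $Q$ be the hyperbolic triangle with angles $\pi/2$, $\pi/4$ and $\pi/6$. Give it the trivial double cover, and let $n$ be given by
\[
\begin{pmatrix}2&-1&0\\-2&2&-1\\0&-3&2\end{pmatrix}.
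\]
As in the theory of Kac--Moody algebras \cite{Ka}, take the basis vectors of $\Z^3$ as coroots and the rows of the matrix as roots. This is a root datum $T$. Any two walls meet, so in a realization the matrix would be a Gram matrix times a positive diagonal matrix. But its determinant is $-2$. Thus $X(T)$ is a proper Lie groupoid whose orbit space is a disc and which is not presentable.
\end{exm}

When $\pi$ is finite, condition (c) can be checked by a finite search, since the rank of $\Phi$ may be bounded by the number of faces of $\widetilde Q$. We are about to see that in general the search cannot be bounded.

\section{Undecidability of the presentation problem}\label{sec:4}

We use the following theorem of Slobodskoi \cite{Sl}, in the form stated in \cite[Theorem 2.1]{BW}: \emph{there is a finitely presented group $\Lambda$ for which the set of words that survive in some finite quotient of $\Lambda$ is recursively enumerable but not recursive.}

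Add to the presentation of $\Lambda$ a new generator $t$ and the relator $t$. Let $F$ be the free group on the enlarged set of generators, and put $\pi=F\times F$. Let $h_1,\dots,h_m\in\pi$ be the elements $(a,a)$, for the generators $a$, and $(r,1)$, for the relators $r$. They generate Mihailova's subgroup \cite{Mi}. For a word $w$ in the original generators put $g_w=(wt,1)$.

\begin{lem}\label{lem:group}
The word $w$ survives in a finite quotient of $\Lambda$ if, and only if, some subgroup of finite index in $\pi$ contains $h_1,\dots,h_m$ but not $g_w$.
\end{lem}

\begin{proof}
If $w$ survives under a homomorphism $\eta$ from $\Lambda$ to a finite group, take the subgroup $\{(u,v):\eta u=\eta v\}$. Conversely, let $\pi_0$ be a subgroup as in the statement. Then $\{u\in F:(u,1)\in\pi_0\}$ has finite index in $F$. It is normal, because $\pi_0$ contains the diagonal. It contains the relators and does not contain $wt$.
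\end{proof}

\begin{con}
Let $\Sigma$ be the Weyl alcove of $\mathrm{Spin}(8)$. It is a Euclidean four-simplex. We number its facets $0,\dots,4$ so that facet $0$ meets the others at the angle $\pi/3$, while the others are mutually orthogonal. We make $\Sigma$ into a Cartan orbifold, with the trivial double cover and with the affine Cartan matrix of type $\widetilde D_4$:
\[
n(0,i)=n(i,0)=-1,\qquad n(i,j)=0\qquad(1\le i,j\le4,\ i\ne j).
\]

Fix a closed connected smooth four-manifold with fundamental group $\pi$. Form its connected sum, at interior points, with $2m+1$ copies of $\Sigma$. Call them $\Sigma_0$ and $\Sigma_k,\Sigma_k'$ for $1\le k\le m$. Choose a lift of each copy to the universal cover. Write $\Sigma_k(i)$ for the $i$-th facet of the chosen lift of $\Sigma_k$, and similarly for the other copies. Now choose disjoint embedded arcs, with ends in the interiors of facets, whose lifts join the following pairs:
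\begin{equation}\label{eq:tunnels}
\begin{aligned}
&\Sigma_k(i)\ \text{ and }\ \Sigma_k'(i)\quad(i=0,2,3,4), &\qquad&\Sigma_k(1)\ \text{ and }\ \Sigma_0(1),\\
&\Sigma_k'(1)\ \text{ and }\ h_k\Sigma_0(1), &&\Sigma_0(3)\ \text{ and }\ g_w\Sigma_0(1).
\end{aligned}
\end{equation}
Here $1\le k\le m$. Drill a thin tunnel along each arc and round off its ends. The new boundary $S^2\times[0,1]$ becomes part of the reflecting boundary of the orbifold, and it merges the two facets into one face. Arcs have codimension three, so the fundamental group remains $\pi$. Nothing changes near the corners. With the trivial double cover we obtain a Cartan orbifold $Q_w$. Only the last tunnel in \eqref{eq:tunnels} depends on $w$.

Next we give $Q_w$ a root datum. The graph whose vertices are the facets and whose edges are the tunnels is a forest. So the faces of $Q_w$ are simply connected. Consider the double cover of $Q_w$ defined by the parity of the exponent sum of $t$ in the first factor of $\pi$, and let $I$ be the set of its faces. Since $g_w$ is odd, the five facets of each simplex in this cover lie in five distinct faces. Call a face \emph{central} if it is made of facets numbered $0$. No tunnel joins such a facet to a facet with another number.

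Let $\pi$ act on $\Z^I$ through the deck involution. For $x\in I$ let $\alpha_x^\vee$ be the basis vector, and define $\alpha_x$ by
\[
\alpha_x(\alpha_y^\vee)=\begin{cases}2&\text{if }x=y,\\-1&\text{if $x\ne y$, the two faces meet, and one of them is central,}\\0&\text{otherwise.}\end{cases}
\]
For faces which meet, this agrees with $n$. So $T=\R^I/\Z^I$ is a root datum on $Q_w$. We put $\Gamma_w=X(T)$.
\end{con}

The groupoid $\Gamma_w$ is proper and has compact four-dimensional orbit space. It is specified by finitely many data, which are read off from $w$. The set $I$ and the matrix above do not depend on $w$. Therefore the isotropy groups and slice representations of the $\Gamma_w$ belong to one finite list.

\begin{thm}\label{thm:main}
For every word $w$ the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[\upshape(a)] $\Gamma_w$ is linked to a compact action.
\item[\upshape(b)] $\Gamma_w$ is isomorphic in $\Red$ to a compact action.
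\item[\upshape(c)] $\Gamma_w$ is pointwise equivalent to a compact action.
\item[\upshape(d)] $w$ survives in a finite quotient of $\Lambda$.
\end{enumerate}
Consequently the set of words $w$ for which $\Gamma_w$ is presentable is recursively enumerable but not recursive.
\end{thm}

\begin{proof}
We know that (a) implies (b) and that (b) implies (c).

Assume (c), and let $G\ltimes Y$ be the compact action. By Proposition~\ref{prop:invariance}(a) it is of adjoint type, and by Lemma~\ref{lem:necessary} its Cartan orbifold has a realization in some root system $\Phi$. Transport the realization to $Q_w$ and forget orientations. Each face $x$ of $\widetilde Q_w$ receives a root $\pm r(x)$, defined up to sign, and this assignment is equivariant. The products $n(a,b)n(b,a)$ are preserved. So faces which meet at a right angle have orthogonal roots. Faces which meet at the angle $\pi/3$ have roots of equal length, making an angle with cosine $\pm\frac12$.

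Consider the roots $r_0,\dots,r_4$ of the facets of one simplex. Once the sign of $r_0$ is fixed, there is a unique choice of the other signs with $(r_0,r_i)<0$. The Gram matrix is then a multiple of the Cartan matrix of $\widetilde D_4$, which has the null vector $(2,1,1,1,1)$. The inner product is positive definite, so
\[
2r_0+r_1+r_2+r_3+r_4=0 .
\]
Thus $\pm r_1$ is determined by $\pm r_0,\pm r_2,\pm r_3,\pm r_4$. By \eqref{eq:tunnels}, the simplices $\Sigma_k$ and $\Sigma_k'$ share these four faces. Putting $r=r(\Sigma_0(1))$, we conclude that
\[
\pm r=\pm r(\Sigma_k(1))=\pm r(\Sigma_k'(1))=\pm h_kr .
\]
On the other hand $g_wr=\pm r(\Sigma_0(3))$ is orthogonal to $r$. The stabilizer of $\{\pm r\}$ in $\pi$ therefore contains every $h_k$ and does not contain $g_w$. Its index is at most $|\Phi|$. Lemma~\ref{lem:group} gives (d).

Assume (d), and let $\pi_0$ be a subgroup as in Lemma~\ref{lem:group}. Take a Euclidean space with an orthonormal basis consisting of vectors $e_c,e_c'$, for $c\in\pi/\pi_0$, and two further vectors $f,f'$. Let $\pi$ permute the cosets and fix $f$ and $f'$. Let $\Phi$ be the root system of type $D$ formed by the vectors $\pm b\pm b'$, where $b\ne b'$ are basis vectors.

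For $\gamma\in\pi$ put $c=\gamma\pi_0$ and $d=\gamma g_w\pi_0$, so that $c\ne d$. To the positively oriented facets $0,\dots,4$ of the translated simplices assign the roots
\[
\begin{array}{llllll}
\gamma\Sigma_k,\ \gamma\Sigma_k':\quad&-e_c-f,&e_c+e_c',&e_c-e_c',&f+f',&f-f';\\[2pt]
\gamma\Sigma_0:&-e_c-e_d,&e_c+e_c',&e_c-e_c',&e_d+e_d',&e_d-e_d'.
\end{array}
\]
In each row the Gram matrix is the Cartan matrix of $\widetilde D_4$. The assignment is equivariant. It gives the same root to the two ends of each tunnel in \eqref{eq:tunnels}; for the third kind of tunnel this is because $\gamma h_k\pi_0=\gamma\pi_0$. So it is a realization of $Q_w$, and Theorem~\ref{thm:criterion} gives (a).

The last assertion now follows from Slobodskoi's theorem.
\end{proof}

Since (a) and (c) are equivalent, the presentation problem stays undecidable when isomorphism in $\Red$ is replaced by any relation which is implied by linking and implies pointwise equivalence. The proof also has a quantitative consequence.

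\begin{cor}
There is no computable function $b$ such that every presentable $\Gamma_w$ is isomorphic in $\Red$, or even pointwise equivalent, to an action of a compact Lie group of dimension at most $b(w)$.
\end{cor}

\begin{proof}
A root system of rank $\ell$ has at most $4\ell^2$ elements. Suppose that $b$ exists. By Lemma~\ref{lem:necessary} and the preceding proof, $w$ survives in a finite quotient of $\Lambda$ exactly when some subgroup of index at most $4b(w)^2$ in $\pi$ contains all the $h_k$ but not $g_w$. This can be decided by listing the actions of $\pi$ on sets of at most that size, which contradicts Slobodskoi's theorem.
\end{proof}

\appendix
\section{Root systems with several root lengths}\label{sec:A}

Roots whose Cartan integers form a Cartan matrix of finite type need not generate a closed subsystem. Two orthogonal short roots of $B_2$ are an example. For this reason the compact group with root system $\Phi$ is in general too small for the proof of Theorem~\ref{thm:criterion}. The larger algebras used below are standard examples of Lie algebras graded by a root system; see \cite{BZ}. Section~\ref{sec:4} needs only the simply laced case.

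\begin{lem}\label{lem:ambient}
Let $\Phi\subset V^*$ be a root system. There exist a compact Lie group $G$, a homomorphism $e:V\to G$, and homomorphisms $\varphi_\alpha:\SU(2)\to G$ for $\alpha\in\Phi$, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[\upshape(i)] We have $\varphi_{-\alpha}(g)=\varphi_\alpha(\bar g)$ and $\varphi_\alpha\bigl(\operatorname{diag}(e^{2\pi is},e^{-2\pi is})\bigr)=e(s\alpha^\vee)$, and $V$ acts with weight $\alpha$ on the raising operator of $\varphi_\alpha$. In particular, $\ker e$ is a lattice which contains the coroots and on which the roots are integral.
\item[\upshape(ii)] Let $D$ be a Cartan matrix of finite type, and let $r_a\in\Phi$ $(a\in D)$ satisfy $r_a(r_b^\vee)=D_{ab}$. Then some homomorphism $K_D\to G$ carries each $\varphi_a$ to $\varphi_{r_a}$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking products, we may assume that $\Phi$ is irreducible. Let $\Phi_\ell$ be the set of roots of length $\ell$. We claim that there is a compact semisimple Lie algebra $\fg$, containing $V$ as an abelian subalgebra, with two properties. First, the non-zero weights of $V$ on $\fg_\C$ belong to $\Phi$. Second, for each length $\ell$ there is a subalgebra $\fg_\ell$ with Cartan subalgebra $V$ and root system $\Phi_\ell$.

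If there is only one length, take the compact algebra with root system $\Phi$. The other cases are listed below, with the $\fg_\ell$ in order of increasing $\ell$.
\[
\begin{array}{c|c|l}
\Phi&\fg&\fg_\ell\\\hline
B_n&\so(3n)&\so(3)^n,\ \ \so(2n)\\
C_n&\su(2n)&\so(2n),\ \ \su(2)^n\\
BC_n&\su(3n)&\so(3)^n,\ \ \so(2n)\text{ (if $n>1$)},\ \ \su(2)^n\\
G_2&\so(8)&\su(3)\text{ acting on itself},\ \ \su(3)\text{ acting on }\C^3\oplus\R^2\\
F_4&\mathfrak e_7&\so(8),\ \ \so(8)
\end{array}
\]
In the first three rows, $V$ acts on the defining representation with the weights $\pm x_1,\dots,\pm x_n$, each once, and any remaining weights are zero. In the fourth row the weights of the defining representation are the six short roots and two zeros. In these four cases the claim can be read off from the weights.

In the last row, write $(\mathfrak e_7)_\C=\mathfrak{sl}_8\oplus\bigwedge^4\C^8$, and let $V$ be the Cartan subalgebra of $\so(8)\subset\su(8)$. The non-zero weights are $\pm x_i\pm x_j$, $\pm2x_i$ and $\pm x_1\pm x_2\pm x_3\pm x_4$, and they form $F_4$. The short ones are the roots of this $\so(8)$. The long ones are the restrictions of the $24$ roots of $\mathfrak e_7$ whose coroots lie in $V$. These roots form a closed subsystem, which gives the second $\so(8)$. The claim is proved.

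Let $G$ be the simply connected group with Lie algebra $\fg$, and let $e$ be the exponential map on $V$, normalized so that $e(v)$ acts on a vector of weight $\alpha$ by $e^{2\pi i\alpha(v)}$. For each pair $\pm\alpha\in\Phi_\ell$, choose $\varphi_\alpha$ to integrate the root subalgebra of $\alpha$ in $\fg_\ell$, and put $\varphi_{-\alpha}(g)=\varphi_\alpha(\bar g)$. This gives (i).

For (ii), let $E_a,F_a,H_a$ be the $\mathfrak{sl}_2$-triple of $\varphi_{r_a}$. By Serre's presentation it is enough to check that $[E_a,F_b]=0$ for $a\ne b$. The relations involving the $H_a$ are clear, and the remaining ones then follow from the finite-dimensional representation theory of $\mathfrak{sl}_2$.

The bracket $[E_a,F_b]$ has weight $r_a-r_b$, and $|r_a-r_b|^2\ge|r_a|^2+|r_b|^2$. If both roots have length $\ell$, the bracket lies in $(\fg_\ell)_\C$ and its weight is too long, so it vanishes. If the lengths differ, then $r_a-r_b$ is longer than every element of $\Phi$, except possibly for the two shorter lengths in $BC_n$. In that case the squared lengths of roots are $1$, $2$ and $4$, whereas $|r_a-r_b|^2$ is $3$ or $5$. So $r_a-r_b$ is not a weight of $\fg_\C$, and the bracket vanishes again.
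\end{proof}

\end{document}
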